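\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\textbf{Kullback--Leibler consistency and exact rates of kernel density estimators with arbitrary bandwidths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_{n,h}$ be a kernel estimator of an arbitrary density $f$ on $\R^d$, based on a radially decreasing kernel. We give necessary and sufficient conditions for the Kullback--Leibler loss $\int f\log(f/f_{n,h})$ to tend to zero. They hold on one event of probability one for all bandwidth sequences, and hence for every data-driven bandwidth. We also determine the order of the loss and of the risk, for every density, up to constants depending only on the kernel and the dimension. Hall (1987) studied these questions for univariate densities with regular tails. Finally, we characterize the kernels that admit a universally consistent bandwidth selector. Student kernels do, and the Gaussian kernel does not.
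\end{abstract}

\noindent\textbf{Keywords:} kernel density estimator, Kullback--Leibler loss, Hellinger distance, uniform in bandwidth, nearest neighbor distance.\smallskip\\
\textbf{AMS Subject Classifications:} 62G07, 62G20, 60F15.

\section{Introduction}

Consider independent observations $X,X_1,X_2,\ldots$ from a law $\mu$ on $\R^d$ with density $f$, and let $\mu_n$ be the empirical measure of $X_1,\ldots,X_n$. Given a probability density $K$ and $h>0$, put $K_h(x)=h^{-d}K(x/h)$. The kernel estimator and its Kullback--Leibler loss are
$$f_{n,h}=K_h*\mu_n,\qquad D_n(h)=D(f\|f_{n,h}),\qquad\text{where } D(f\|g)=\int f\log\frac fg .$$
This is the excess logarithmic loss incurred when $f_{n,h}$ is used to predict a new observation. It is also the quantity that likelihood cross-validation tries to minimize.

For the $L_1$ loss the consistency problem has a complete solution. Devroye \cite{Dev} showed that, whatever the density, $f_{n,h_n}$ is consistent if and only if $h_n\to0$ and $nh_n^d\to\infty$. Devroye and Penrod \cite{DP} extended the sufficiency part to data-driven bandwidths. These conditions are not enough for $D_n(h_n)\to0$. In the closest earlier work, Hall \cite{Hall} derived asymptotics of the expected loss for univariate densities with prescribed regular tails, and found that they depend strongly on how the tails of $K$ and $f$ interact.

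Later results avoid the tails or concern other settings. Barron, Gy\"orfi and van der Meulen \cite{BGM} obtain consistency by mixing a histogram with a reference density. Pujol \cite{Puj} treats multivariate densities on a cube that are bounded above and below. Biroli and M\'ezard \cite{BM} take $\log n$ proportional to $d$ and identify a regime in which the nearest observation governs the loss. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} bound the divergence in the opposite direction, for a fixed Gaussian kernel and subgaussian data. To our knowledge, neither a necessary and sufficient condition for $D_n(h_n)\to0$ nor the order of $D_n(h)$ has been known for general densities, even when $d=1$ and $K$ is Gaussian. We supply both.

\paragraph{Assumptions on the kernel.} Throughout, $|\cdot|$ is the Euclidean norm and
$$K(x)=k(|x|),\quad\text{with $k$ nonincreasing, $k(0)<\infty$ and $k(1)>0$},\leqno(K.i)$$
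$$k(r)=O(r^{-d-\varepsilon})\quad\text{as $r\to\infty$, for some }\varepsilon>0.\leqno(K.ii)$$
The requirement $k(1)>0$ only fixes the scale, and $K$ may have compact support. For rates of convergence we strengthen $(K.ii)$ to
$$k(r)=O(r^{-d-4-\varepsilon})\quad\text{as $r\to\infty$, for some }\varepsilon>0.\leqno(K.iii)$$

\paragraph{A condition on the density.} No smoothness or tail regularity is assumed. The only condition that appears is
$$\int f\log_+f<\infty\quad\text{and}\quad \E\log_+|X|<\infty,\leqno(F)$$
and we shall see that the loss is infinite without it.

\medskip
Set $\Phi(r)=\log\{k(0)/k(r)\}\in[0,\infty]$ and $R_n(x)=\min_{i\le n}|x-X_i|$. The tails enter through the single quantity
$$I_n(h)=\int_{\{R_n>h\}}\Phi\Big(\frac{R_n(x)}{h}\Big)\,\mu(dx).$$

\begin{theo}\label{t1}
Assume $(K.i)$ and $(K.ii)$. If $(F)$ fails, then $D_n(h)=\infty$ for all $n$ and $h$. If $(F)$ holds, there is an event of probability one on which, for all sequences $n_j\to\infty$ and $h_j>0$, we have $D_{n_j}(h_j)\to0$ if and only if
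\begin{equation}\label{crit}
h_j\to0,\qquad n_jh_j^d\to\infty\qquad\text{and}\qquad I_{n_j}(h_j)\to0 .
\end{equation}
\end{theo}

\paragraph{Remark.} The event does not depend on the sequences. So under $(F)$, for any random bandwidths $\hat h_n$, we have $D_n(\hat h_n)\to0$ almost surely if and only if the three limits in (\ref{crit}) hold almost surely for $\hat h_n$. By passing to subsequences, the same is true for convergence in probability. For $K(x)\propto\exp(-|x|^\kappa)$, $\kappa>0$, the criterion reduces to
\begin{equation}\label{gauss}
\hat h_n\to0\qquad\text{and}\qquad \hat h_n^{-\kappa}\int R_n^\kappa\,d\mu\to0 .
\end{equation}
Thus a Gaussian kernel estimator is consistent exactly when its bandwidth tends to zero more slowly than the root mean square distance from a new observation to the sample.

\medskip
To describe the size of the loss we need two deterministic terms,
$$B(h)=D(f\|K_h*f),\qquad V_n(h)=\int\min\Big\{f(x),\frac1{nh^d}\Big\}\,dx .$$
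We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $K$ and $d$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Infinite values are allowed. Put $\epsilon_n=(\log n)^3/n$.

\begin{theo}\label{t2}
Assume $(K.i)$ and $(K.iii)$, and let $f$ be any density.

\noindent(a) For all $n\ge1$ and $h>0$,
$$\E D_n(h)\asymp B(h)+V_n(h)+\E I_n(h).$$
(b) For $n\ge2$, with probability at least $1-Cn^{-2}$, where $C=C(K,d)$, we have simultaneously for all $h\in[n^{-2},n]$,
$$D_n(h)+\epsilon_n\asymp B(h)+V_n(h)+I_n(h)+\epsilon_n .$$
With probability one, this holds for all large $n$ with both terms $\epsilon_n$ deleted.
\end{theo}

\paragraph{Remark.} The last term in (a) is explicit, since $\PP\{R_n(x)>t\}=(1-\PP\{|X-x|\le t\})^n$. The theorem gives orders only. It does not recover the asymptotic constants that Hall obtains in his special cases.

\begin{cor}\label{c1}
Let $K(x)\propto\exp(-|x|^\kappa)$, and let $f(x)(1+|x|)^{d+\alpha}$ be bounded away from $0$ and $\infty$, where $\alpha>\kappa$ and $\alpha(d-\kappa)\ne\kappa d$. Then for $n^{-1/d}\le h\le1$, with constants that also depend on $f$,
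$$\E D_n(h)\asymp B(h)+(nh^d)^{-\alpha/(d+\alpha)}+h^{-\kappa}n^{\kappa/\alpha-1}.$$
\end{cor}

For example, with the Gaussian kernel and the usual bandwidth $h=n^{-1/(d+4)}$, the risk tends to infinity whenever $2<\alpha<2(d+4)/(d+2)$.

Our last result concerns the choice of the bandwidth. By a selector we mean a sequence of positive measurable functions $\hat h_n=\hat h_n(X_1,\ldots,X_n)$. We call it consistent at $f$ if $D_n(\hat h_n)\to0$ in probability. Let $\mathcal F_K$ be the class of densities such that
$$\int f\log_+f<\infty\qquad\text{and}\qquad \E\Phi(c|X|)<\infty\quad\text{for all }c>0 .$$

\begin{theo}\label{t3}
Assume $(K.i)$ and $(K.ii)$, and let $K$ be positive everywhere.

\noindent(a) There is a selector that is consistent at $f$ if and only if $f\in\mathcal F_K$.

\noindent(b) There is one selector that is consistent at every $f\in\mathcal F_K$ if and only if
\begin{equation}\label{slow}
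\sup_{\lambda\ge1}\ \limsup_{r\to\infty}\frac{\Phi(\lambda r)}{\Phi(r)}<\infty .
\end{equation}
In both (a) and (b), the bandwidths can then be taken deterministic and the convergence almost sure.

\noindent(c) If $\Phi(r)=O(\log r)$ as $r\to\infty$, the third condition in (\ref{crit}) can be omitted from Theorem \ref{t1}.
\end{theo}

\paragraph{Remark.} By (c), Devroye's two conditions remain necessary and sufficient for Cauchy and Student kernels, at every density for which the loss is finite. Condition (\ref{slow}) also holds for $K(x)\propto\exp\{-\frac12\log^2(1+|x|)\}$, a kernel proposed in \cite{Hall}. It fails for $\exp(-|x|^\kappa)$ for every $\kappa>0$. For the Gaussian kernel, $\mathcal F_K$ consists of the densities with finite variance and finite entropy, and no selector, cross-validation included, is consistent on all of it. The role of the second moment in approximation by Gaussian mixtures is studied by Nguyen \cite{Ngu}. For related results on logarithmic moments and on the impossibility of universal estimation, see \cite{DG} and \cite{GPM}.

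\medskip
Sections 2, 3 and 4 contain the proofs of the three theorems. We first find the order of the Hellinger loss; an upper bound on its mean for $d=1$ is given in \cite{BMM}. Uniformity in $h$ comes from Talagrand's inequality applied on a grid of bandwidths, as in Einmahl and Mason \cite{EM}. Regions with few observations are handled separately through binomial counts, as in \cite{GKZ} and \cite{DE}. The remaining step is to show, by deterministic inequalities, that $I_n(h)$ accounts in both directions for what the Hellinger loss misses.

\section{Proof of Theorem 1.1}

\emph{In this section $(K.i)$ is in force. Condition $(K.ii)$ is not used in Lemmas \ref{l1}--\ref{l4}.}

\medskip
For densities $a,b$, let $H^2(a,b)=\int(\sqrt a-\sqrt b)^2$. Recall that $H$ is a metric, that $H^2$ is jointly convex, and that $H$ does not increase under convolution or under averaging over the cells of a partition. Also $H^2\le D$ and $H^2(a,b)\le\|a-b\|_1\le2H(a,b)$.

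We have $D(a\|b)=\int\psi(a,b)$, where $\psi(a,b)=a\log(a/b)-a+b\ge0$. For fixed $c\ge2$, and with constants depending only on $c$,
\begin{equation}\label{psi}
\psi(a,b)\asymp(\sqrt a-\sqrt b)^2+a\log_+\frac a{cb}.
\end{equation}
Indeed, both sides are of order $(\sqrt a-\sqrt b)^2$ if $a\le2cb$, and of order $a\log(a/b)$ otherwise. We shall also use Young's inequality
\begin{equation}\label{young}
a\varphi\le\psi(a,b)+b(e^\varphi-1),\qquad\varphi\ge0 .
\end{equation}

Let $\mathcal Q_h$ be the partition of $\R^d$ into half-open dyadic cubes with side in $(h/(2\sqrt d),h/\sqrt d\,]$. Let $\bar f_h$ be the function obtained by averaging $f$ over each cube. With $N_Q=n\mu_n(Q)$ and $\lambda_Q=n\mu(Q)$, define
\begin{gather*}
G(h)=H^2(f,K_h*f),\qquad v_n(h)=\E H^2(K_h*f,f_{n,h}),\\
U_n(h)=\sum_{Q\in\mathcal Q_h}\min\{\mu(Q),1/n\},\qquad
M_n(h)=\sum_{Q\in\mathcal Q_h}\mu(Q)\log(e+\lambda_Q)\mathbf 1\{N_Q\le\lambda_Q/2\}.
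\end{gather*}
A point $x$ with $R_n(x)>h$ lies in an empty cube, so
\begin{equation}\label{empty}
\mu\{R_n>h\}\le M_n(h).
\end{equation}

All these quantities are unchanged if the data and the cubes are divided by $h$. When working with a single bandwidth we therefore take $h=1$, drop the arguments, and write $g=K*f$, $f_n=f_{n,1}$ and $R=R_n$. The cubes then have diameter at most $1$ and volume between $(2\sqrt d)^{-d}$ and $1$. For every probability measure $\rho$ and every $m\ge1$, the triangle inequality gives
\begin{equation}\label{iter}
H(f,K^{*m}*\rho)\le(m-1)\sqrt G+H(f,K*\rho).
\end{equation}

\begin{lem}\label{l1}
For all $n$ and $h$, we have $G+v_n\asymp G+U_n\asymp G+V_n$.
\end{lem}

\begin{proof}
Clearly $V\le U$. Since $\Var f_n(x)\le k(0)g(x)/n$, we have $\E(\sqrt{f_n}-\sqrt g)^2\le\min\{2g,k(0)/n\}$. Together with $g\le2f+2(\sqrt g-\sqrt f)^2$, this gives $v\lesssim G+V$. It remains to prove $U\lesssim G+v$.

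Choose $r_0$ with $k(r_0)\le k(1)/2$. Suppose first that some closed ball of radius $r_0$ has $\mu$-measure greater than $1/2$. The Fourier transform $\widehat K$ is square integrable and $|\widehat K|<1$ off the origin, so $\|K^{*m}\|_\infty\le\int|\widehat K|^m\to0$. Hence, for some $m$ depending only on $K$, the density $K^{*m}*f$ gives this ball mass at most $1/4$. By (\ref{iter}), $m\sqrt G\ge\sqrt{1/2}-1/2$, and so $U\le1\lesssim G$.

Now suppose there is no such ball, and let $x\in Q$. The variable $K(x-X)$ is at least $k(1)$ with probability at least $\mu(Q)$. It is at most $k(1)/2$ with probability at least $1/2$. So $S=nf_n(x)$ has variance $\sigma^2\gtrsim n\mu(Q)$. Its mean is $\lambda=ng(x)$, and $\E(S-\lambda)^3\le k(0)\sigma^2$. For an independent copy $S'$,
$$\E(S-S')^2(S+S')=2\E(S-\lambda)^3+4\lambda\sigma^2\le2\sigma^2(k(0)+2\lambda).$$
By the Cauchy--Schwarz inequality,
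$$4\sigma^4=\{\E(S-S')^2\}^2\le\E(\sqrt S-\sqrt{S'})^2\cdot2\,\E(S-S')^2(S+S').$$
It follows that
$$\E\big(\sqrt{f_n(x)}-\sqrt{g(x)}\big)^2\ge\frac{\E(\sqrt S-\sqrt{S'})^2}{2n}\gtrsim\frac{\mu(Q)}{1+ng(x)}.$$
Put $\gamma_Q=\int_Qg$. By Jensen's inequality, the contribution of $Q$ to $v$ is at least a constant times $\mu(Q)/(1+n\gamma_Q)$. If $\gamma_Q\le4\mu(Q)$, this is at least a constant times $\min\{\mu(Q),1/n\}$. Otherwise
$$\mu(Q)\le\big(\sqrt{\gamma_Q}-\sqrt{\mu(Q)}\big)^2\le\int_Q(\sqrt g-\sqrt f)^2 .$$
Summing over $Q$ completes the proof.
\end{proof}

We need Talagrand's inequality \cite{Tal} in the two-sided form of Massart \cite[Theorem 4]{Mas}. Let $Z=\sup_\varphi|\int\varphi\,d(\mu_n-\mu)|$, where $\varphi$ ranges over a countable class with $|\varphi|\le1$ and $\Var\varphi(X)\le w$. Then there is an absolute constant $C$ such that, for all $t>0$,
\begin{equation}\label{tal}
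\PP\Big\{|Z-\E Z|>\tfrac12\E Z+C\big(\sqrt{wt/n}+t/n\big)\Big\}\le2e^{-t}.
\end{equation}

\begin{lem}\label{l2}
We have $\E H^2(f,f_{n,h})\asymp G(h)+V_n(h)$. Moreover, for $n\ge2$, with probability at least $1-Cn^{-2}$,
$$H^2(f,f_{n,h})+\epsilon_n\asymp G(h)+V_n(h)+\epsilon_n\qquad\text{for all }h\in[n^{-2},n].$$
\end{lem}

\begin{proof}
By convexity, $G\le\E H^2(f,f_n)$. The first claim now follows from the triangle inequality and Lemma \ref{l1}.

For the second claim, first fix $h$ and put $t=5\log n$ and $\tau=t/n$. We use two elementary facts about densities $a,b$. If $|u|\le1$, then
\begin{equation}\label{dual}
\Big|\int u(a-b)\Big|\le2\Big(\int u^2b\Big)^{1/2}H(a,b)+H^2(a,b).
\end{equation}
For $u=(a-b)/(a+b)$, with $0/0=0$,
\begin{equation}\label{opt}
H^2(a,b)\le\int u(a-b)=\int u^2(a+b)\le2H^2(a,b).
\end{equation}
Note also that $\int u(f_n-g)=\int(K*u)\,d(\mu_n-\mu)$. If $|u|\le1$, then $|K*u|\le1$ and $\E(K*u)^2(X)\le\int u^2g$.

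Take $u_0=(g-f)/(g+f)$. By (\ref{opt}) and Bernstein's inequality, $\int u_0(f_n-g)\ge-G/2-C\tau$ with probability at least $1-e^{-t}$. On this event, (\ref{dual}) and (\ref{opt}) give
$$G/2-C\tau\le\int u_0(f_n-f)\le2\sqrt{2G}\,H(f,f_n)+H^2(f,f_n),$$
and hence
\begin{equation}\label{biaslow}
G\lesssim H^2(f,f_n)+\tau .
\end{equation}

Next put $w=v+\tau$, $Y=H(f_n,g)$ and
$$Z=\sup\Big\{\int u(f_n-g):\ |u|\le1,\ \int u^2g\le w\Big\}.$$
This class is symmetric and has a countable weak$^*$ dense subset, so (\ref{tal}) applies. We have
\begin{equation}\label{ZY}
\min\{Y^2,\sqrt w\,Y\}\le Z\le2\sqrt w\,Y+Y^2 .
\end{equation}
The upper bound is (\ref{dual}). For the lower bound, take the function in (\ref{opt}) with $(a,b)=(f_n,g)$. If $\Delta=\int u^2(f_n+g)$ exceeds $w$, multiply it by $\sqrt{w/\Delta}$.

By (\ref{ZY}), $\E Z\le3w$. Let $\mathcal A$ be the complement of the event in (\ref{tal}). On $\mathcal A$ we have $Z\le C_1w$ for an absolute constant $C_1\ge1$. Then (\ref{ZY}) gives $Y^2\le C_1^2w$, and in turn $Z\ge Y^2/C_1$. Since $Y^2\le2$, it follows that
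$$\E Z\ge(v-4e^{-t})/C_1\ge(v-\tau)/C_1 .$$
Using the lower deviation bound in (\ref{tal}), we get on $\mathcal A$
$$w\lesssim Z+\sqrt{w\tau}+\tau\lesssim\sqrt w\,(Y+\sqrt\tau)+Y^2+\tau .$$
Thus $Y^2+\tau\asymp v+\tau$ on $\mathcal A$. Combining this with (\ref{biaslow}), the triangle inequality and Lemma \ref{l1}, we obtain
$$H^2(f,f_n)+\tau\asymp G+V+\tau$$
with probability at least $1-3n^{-5}$.

Apply this at the $O(n\log n)$ points $h_j=n^{-2}(1+1/n)^{j/d}$, $j\ge0$, that do not exceed $n$. If $h_j\le h\le h_{j+1}$, monotonicity of $k$ gives $K_{h_j}\le(1+1/n)K_h$, so that $\|K_{h_j}-K_h\|_1\le2/n$. Passing from $h_j$ to $h$ therefore changes $H(f,f_{n,h})$ and $\sqrt{G(h)}$ by at most $\sqrt{2/n}$. It changes $V_n(h)$ by at most a factor $2$. Since $\tau\lesssim\epsilon_n$, the lemma follows.
\end{proof}

\begin{lem}\label{l3}
We have $\E M_n(h)\lesssim U_n(h)$. Moreover, for $n\ge2$, with probability at least $1-Cn^{-2}$, we have $M_n(h)\lesssim U_n(h)+\epsilon_n$ for all $h\in[n^{-2},n]$.
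\end{lem}

\begin{proof}
Chernoff's bound gives $\PP\{N_Q\le\lambda_Q/2\}\le e^{-\lambda_Q/8}$. The first claim follows because $\lambda\log(e+\lambda)e^{-\lambda/8}\lesssim\min\{\lambda,1\}$.

Fix a partition. At most $n$ cubes have $\lambda_Q>40\log n$, and with probability at least $1-n^{-4}$ none of them contributes to $M_n$. Let $M'$ be the sum over the other cubes. Each of its terms is a nonincreasing function of $N_Q$ with values in $[0,b]$, where $b\asymp(\log n)^2/n$.

Multinomial counts are negatively associated \cite{JP}. In particular, the mean of a product of nonnegative nonincreasing functions of distinct counts is at most the product of the means. Applying this to finite subsums and passing to the limit, we get $\E e^{M'/b}\le\exp\{(e-1)\E M'/b\}$. Hence $M'\le2\E M'+5b\log n$ with probability at least $1-n^{-5}$. Only $O(\log n)$ partitions occur for $h\in[n^{-2},n]$, so a union bound finishes the proof.
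\end{proof}

The next lemma is deterministic. For $c\ge2$ put
$$A_c(h)=\int f\log_+\frac f{c\bar f_h}.$$

\begin{lem}\label{l4}
With constants that also depend on $c$,
\begin{align}
D_n(h)&\lesssim H^2(f,f_{n,h})+A_c(h)+M_n(h)+I_n(h),\label{up}\\
B(h)&\lesssim G(h)+A_c(h).\label{Bup}
\end{align}
Suppose further that $K^{1-\theta}\le aL$ for some $0<\theta<1$, $a<\infty$ and probability density $L$. Then, with a constant that also depends on $\theta$ and $a$,
\begin{equation}\label{low}
I_n(h)\lesssim D_n(h)+M_n(h)+H^2(f,L_h*\mu_n).
\end{equation}
\end{lem}

\begin{proof}
For $x\in Q$, keep only the observations in $Q$, or only the nearest observation if $Q$ is empty. This gives
$$nf_n(x)\ge k(1)\max\{N_Q,1\}\exp\big(-\Phi(R(x))\mathbf 1\{R(x)>1\}\big).$$
Also $n\bar f(x)\le(2\sqrt d)^d\lambda_Q$. So, with $C_0=\max\{1,2(2\sqrt d)^d/k(1)\}$,
$$\log_+\frac{\bar f(x)}{C_0f_n(x)}\le\log(e+\lambda_Q)\mathbf 1\{N_Q\le\lambda_Q/2\}+\Phi(R(x))\mathbf 1\{R(x)>1\}.$$
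Hence $\int f\log_+\{f/(cC_0f_n)\}\le A_c+M+I$, and (\ref{up}) follows from (\ref{psi}). Since $g\ge k(1)\mu(Q)$ on $Q$, we have $\bar f\le C_0g$, and (\ref{Bup}) follows in the same way.

For (\ref{low}) we may assume $D_n<\infty$, so that $\Phi(R)<\infty$ $\mu$-almost everywhere. Where $\Phi(R(x))<\infty$, the inequality $K(x-X_i)\le k(R(x))$ gives
$$K(x-X_i)e^{\theta\Phi(R(x))}\le k(0)^\theta K^{1-\theta}(x-X_i).$$
Apply (\ref{young}) with $\varphi=\theta\Phi(R)\mathbf 1\{R>1,\ \Phi(R)<\infty\}$. With $\ell=L*\mu_n$, we obtain
$$\theta I\le D_n+ak(0)^\theta\int_{\{R>1\}}\ell .$$
Since $\ell\le2f+2(\sqrt\ell-\sqrt f)^2$, the last integral is at most $2\mu\{R>1\}+2H^2(f,\ell)$. Now use (\ref{empty}).
\end{proof}

\begin{lem}\label{l5}
Assume $(K.ii)$. If $D_n(h)<\infty$ for some $n$, $h$ and sample, then $(F)$ holds. Conversely, $(F)$ implies that $A_2(h)\to0$ as $h\to0$.
\end{lem}

\begin{proof}
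Apply (\ref{young}) to the pair $(f,f_{n,h})$, first with $\varphi(x)=(\varepsilon/2)\log(1+|x|)$ and then with $\varphi=\log_+f$. In both cases $\int f_{n,h}(e^\varphi-1)<\infty$, because $f_{n,h}$ is bounded and has a moment of order $\varepsilon/2$. This gives $(F)$.

Now assume $(F)$. Compare $(\mu(Q))_{Q\in\mathcal Q_1}$ with weights proportional to $(1+|z_Q|)^{-d-1}$, where $z_Q$ is the center of $Q$. The logarithmic moment then shows that $\sum_Q\mu(Q)\log(1/\mu(Q))<\infty$. Hence $D(f\|\bar f_1)<\infty$. For $h\le1$,
$$D(f\|\bar f_1)=D(f\|\bar f_h)+D(\bar f_h\|\bar f_1).$$
As $h\to0$ we have $\bar f_h\to f$ almost everywhere, so Fatou's lemma gives $\liminf D(\bar f_h\|\bar f_1)\ge D(f\|\bar f_1)$. Therefore $D(f\|\bar f_h)\to0$, and $A_2(h)\to0$ by (\ref{psi}).
\end{proof}

We now prove the theorem. Its first assertion is contained in Lemma \ref{l5}, so assume $(F)$.

Fix $t\ne0$ with $\widehat f(t)\ne0$. Then
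$$2\sqrt{G(h)}\ge|\widehat f(t)|\,(1-\widehat K(ht))\ge|\widehat f(t)|\,k(1)\int_{|x|\le1}(1-\cos\langle ht,x\rangle)\,dx .$$
Also $V_n(h)\ge\min\{1,1/(nh^d)\}\int\min\{f,1\}$. So for every density $f$ there is $c_f>0$ with
\begin{equation}\label{floor}
G(h)\ge c_f\min\{1,h^4\},\qquad V_n(h)\ge c_f\min\{1,1/(nh^d)\}.
\end{equation}
On the other hand, $G(h)\to0$ as $h\to0$, and $V_n(h)\to0$ as $nh^d\to\infty$.

Choose $\theta>0$ with $(1-\theta)(d+\varepsilon)>d$, and let $L$ be the density proportional to $K^{1-\theta}$. It satisfies $(K.i)$. By the Borel--Cantelli lemma, there is an event $\Omega_0$ of probability one on which, for all large $n$, the uniform bounds of Lemma \ref{l2} hold for both $K$ and $L$, and that of Lemma \ref{l3} holds. We work on $\Omega_0$ and omit the index $j$.

If $h\to0$ and $nh^d\to\infty$, then eventually $h\in[n^{-2},n]$. Lemmas \ref{l1}--\ref{l3} and \ref{l5} show that
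$$H^2(f,f_{n,h}),\qquad H^2(f,L_h*\mu_n),\qquad M_n(h),\qquad A_2(h)$$
all tend to zero. By (\ref{up}) and (\ref{low}), $D_n(h)\to0$ is then equivalent to $I_n(h)\to0$.

It remains to show that $D_n(h)\to0$ forces $h\to0$ and $nh^d\to\infty$. It certainly forces $f_{n,h}\to f$ in $L_1$. We cannot have $h>n$ along a subsequence, since then $\|f_{n,h}\|_\infty\to0$. We cannot have $h<n^{-2}$ along a subsequence either. In that case the balls of radius $n^{-3/2}$ around the observations would carry almost all the mass of $f_{n,h}$, while their total volume tends to zero. So Lemma \ref{l2} applies and gives $G(h)+V_n(h)\to0$. By (\ref{floor}), $h\to0$ and $nh^d\to\infty$. This proves Theorem \ref{t1}. \qed

\medskip
We also verify (\ref{gauss}), where $\Phi(r)=r^\kappa$. For small $\delta>0$, any $n$ balls of radius $\delta n^{-1/d}$ have total $\mu$-measure at most $1/2$. So $\int R_n^\kappa\,d\mu\ge\delta^\kappa n^{-\kappa/d}/2$, and (\ref{gauss}) implies (\ref{crit}). Conversely, under (\ref{crit}) we have $\mu\{R_n>\delta h\}\le M_n(\delta h)\to0$ on $\Omega_0$ for every $\delta>0$. Hence $\int_{\{R_n\le h\}}(R_n/h)^\kappa d\mu\to0$, and (\ref{gauss}) follows.

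\section{Proof of Theorem 1.2}

\emph{We assume $(K.i)$ and $(K.iii)$, and again rescale to $h=1$.}

\medskip
To make (\ref{low}) quantitative, we need a majorant $L$ whose Hellinger loss is controlled by that of $K$. We construct it from convolution powers of $K$.

\begin{lem}\label{l6}
There are $0<\theta<1$, $a\ge1$ and a probability density $L$, depending only on $K$, such that
$$K^{1-\theta}(x)\le aL(x),\qquad K(x+y)\le aL(x)\qquad(x\in\R^d,\ |y|\le1),$$
and such that for every density $f$ and every probability measure $\rho$,
\begin{equation}\label{Lrho}
H^2(f,L*\rho)\lesssim G+H^2(f,K*\rho).
\end{equation}
\end{lem}

\begin{proof}
The density $K$ is bounded, centered and has a finite nonsingular covariance matrix. By the local limit theorem \cite[Theorem 19.1]{BR}, the functions $m^{d/2}K^{*m}(\sqrt m\,\cdot)$ converge uniformly to a Gaussian density. So there is $m_0$ such that $K^{*m}(x)\gtrsim m^{-d/2}$ whenever $m\ge m_0$ and $|x|\le\sqrt m$. Put
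$$L=\sum_{j\ge0}\pi_jK^{*m_j},\qquad m_j=4^jm_0,\qquad\pi_j\propto2^{-j(4+\varepsilon/2)},\qquad\sum_j\pi_j=1 .$$
Keeping only the term with $2^{j-1}\le1+|x|<2^j$, we see that $L(x)\gtrsim(1+|x|)^{-d-4-\varepsilon/2}$. By $(K.iii)$, both pointwise bounds hold if $\theta$ is small and $a$ is large. By convexity and (\ref{iter}),
$$H^2(f,L*\rho)\le\sum_j\pi_j\big\{m_j\sqrt G+H(f,K*\rho)\big\}^2 .$$
Since $\sum_j\pi_jm_j^2<\infty$, this proves (\ref{Lrho}).
\end{proof}

\begin{lem}\label{l7}
With $c=8a$, we have $A_c\lesssim G+D(f\|K*\rho)$ for every probability measure $\rho$.
\end{lem}

\begin{proof}
Put $b=K*\rho$ and $\ell=L*\rho$. We may assume that $b>0$ $\mu$-almost everywhere. If $x$ and $y$ lie in the same cube, then $b(x)\le a\ell(y)$. Averaging over $y$ gives $b\le a\bar\ell$, where the bar denotes averaging over cubes. Hence
$$A_c\le\int f\log_+\frac f{2b}+\int\bar f\log_+\frac{\bar\ell}{4\bar f}.$$
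By (\ref{psi}), the first integral is at most a constant times $D(f\|b)$. The second is at most
$$\int_{\{\bar\ell\ge4\bar f\}}\frac{\bar\ell}4\le H^2(\bar f,\bar\ell)\le H^2(f,\ell).$$
Now use (\ref{Lrho}) and $H^2\le D$.
\end{proof}

Apply Lemma \ref{l7} with $\rho=\mu$. Since $G\le B$, it gives $A_c\lesssim B$, and then (\ref{up}) yields
\begin{equation}\label{fin1}
D_n(h)\lesssim B(h)+I_n(h)+H^2(f,f_{n,h})+M_n(h).
\end{equation}
Next apply Lemma \ref{l7} and (\ref{Lrho}) with $\rho=\mu_n$, and insert the resulting bounds into (\ref{Bup}) and (\ref{low}). This yields
\begin{equation}\label{fin2}
B(h)+I_n(h)\lesssim D_n(h)+G(h)+M_n(h).
\end{equation}
Both inequalities hold for every sample and every $h$.

By Lemmas \ref{l1}--\ref{l3},
$$\E M_n(h)\lesssim G(h)+V_n(h)\asymp\E H^2(f,f_{n,h})\le\E D_n(h).$$
Taking expectations in (\ref{fin1}) and (\ref{fin2}), and using $G\le B$, proves (a).

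On the events of Lemmas \ref{l2} and \ref{l3}, we have for all $h\in[n^{-2},n]$,
$$M_n(h)\lesssim G(h)+V_n(h)+\epsilon_n\asymp H^2(f,f_{n,h})+\epsilon_n\le D_n(h)+\epsilon_n .$$
Together with (\ref{fin1}) and (\ref{fin2}), this proves the first part of (b). By (\ref{floor}), $B(h)+V_n(h)\ge c_fn^{-4/(d+4)}$ for all $h$, and this bound is of larger order than $\epsilon_n$. The last part of (b) now follows from the Borel--Cantelli lemma. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
Here the constants may depend on $f$. Put
$$\langle x\rangle=1+|x|,\qquad t_x=(nf(x))^{-1/d},\qquad r_0=(nh^d)^{1/(d+\alpha)},\qquad r_1=n^{1/\alpha},$$
so that $1\le r_0\le r_1$. Direct integration gives $V_n(h)\asymp r_0^{-\alpha}$. By Theorem \ref{t2}(a), it is enough to show that
$$h^{-\kappa}r_1^{\kappa-\alpha}\lesssim\E I_n(h)\lesssim r_0^{-\alpha}+h^{-\kappa}r_1^{\kappa-\alpha}.$$

For large $C$, the whole sample lies in $\{|x|\le Cr_1\}$ with probability at least $1/2$. Integrating over $|x|\ge3Cr_1$ on this event gives the lower bound.

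For the upper bound, let $q=\PP\{|X|>1\}<1$. If $t\ge2\langle x\rangle$, then
$$\PP\{R_n(x)>t\}\le\PP\{|X|>t/2\}^n\lesssim q^nt^{-\alpha}.$$
So the event $R_n(x)>2\langle x\rangle$ contributes $O(h^{-\kappa}q^n)$ to $\E I_n(h)$, which is within the claimed bound.

If $t\le2\langle x\rangle$, the ball of radius $t$ around $x$ has mass at least $cf(x)t^d$. Hence $\PP\{R_n(x)>t\}\le\exp\{-c(t/t_x)^d\}$, and
$$\E\big[(R_n(x)/h)^\kappa;\ h<R_n(x)\le2\langle x\rangle\big]\lesssim
\begin{cases}(t_x/h)^d,&t_x\le h,\\ h^{-\kappa}\min\{t_x,\langle x\rangle\}^\kappa,&t_x>h.\end{cases}$$
The first case contributes $O(V_n(h))$. In the second case $\langle x\rangle\ge cr_0$ for some $0<c\le1$, so the contribution is at most a constant times
$$\int_{cr_0}^{r_1}r^{-\alpha}\Big(\frac{r^{d+\alpha}}{nh^d}\Big)^{\kappa/d}\frac{dr}r+h^{-\kappa}\int_{r_1}^\infty r^{\kappa-\alpha}\,\frac{dr}r .$$
The exponent $\kappa(d+\alpha)/d-\alpha$ in the first integral is nonzero by assumption. That integral is therefore bounded by a constant times its endpoint terms, $r_0^{-\alpha}+h^{-\kappa}r_1^{\kappa-\alpha}$. The second term is of order $h^{-\kappa}r_1^{\kappa-\alpha}$.
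\end{proof}

\section{Proof of Theorem 1.3}

\emph{We assume $(K.i)$, $(K.ii)$ and $K>0$.}

\medskip
The function $\Phi$ is now finite and nondecreasing, and $\Phi(r)\ge d\log r-C$. In particular, every $f\in\mathcal F_K$ satisfies $(F)$. Note that $I_n(h)$ is nonincreasing in $n$, that $R_n(x)\le|x|+|X_1|$, and that with probability one $R_n\downarrow0$ $\mu$-almost everywhere.

\paragraph{Part (a).} Suppose that some selector is consistent at $f$. By Theorem \ref{t1}, condition $(F)$ holds, and there are a sample sequence, integers $n_j$ and bandwidths $h_j\to0$ with $I_{n_j}(h_j)<\infty$. For large $|x|$ we have $R_{n_j}(x)\ge|x|/2>h_j$. Hence $\E\Phi(|X|/(2h_j))<\infty$ for all $j$, and $f\in\mathcal F_K$.

Conversely, let $f\in\mathcal F_K$. For fixed $h$ we have $\Phi(R_n(x)/h)\le\Phi(2|x|/h)+\Phi(2|X_1|/h)$, so $I_n(h)\to0$ almost surely by dominated convergence. Choose strictly increasing integers $n_j\ge j^{d+1}$ with $\PP\{I_{n_j}(1/j)>1/j\}\le2^{-j}$, and put
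\begin{equation}\label{step}
h_n=1/j\qquad\text{for }n_j\le n<n_{j+1}.
\end{equation}
Then $h_n\to0$ and $nh_n^d\to\infty$. By monotonicity in $n$ and the Borel--Cantelli lemma, $I_n(h_n)\to0$ almost surely. Theorem \ref{t1} gives $D_n(h_n)\to0$ almost surely.

\paragraph{Part (b), sufficiency.} Let $\Lambda$ be larger than the supremum in (\ref{slow}). Choose $\rho_j\ge j$ such that $\Phi(2jr)\le\Lambda\Phi(r)$ for all $r\ge\rho_j$. Then choose strictly increasing integers
$$n_j\ge\max\big\{j^{d+1},\ 2^j\Phi(2j\rho_j)(j\rho_j)^d\big\},$$
and define $h_n$ by (\ref{step}). This sequence depends only on $K$.

Let $f\in\mathcal F_K$. Once $\rho_j\ge|X_1|$, we have $R_{n_j}(x)\le2\max\{|x|,\rho_j\}$, and so
$$I_{n_j}(1/j)\le\Lambda\int_{|x|>\rho_j}\Phi(|x|)\,\mu(dx)+\Phi(2j\rho_j)\,\mu\{x:|x|\le\rho_j,\ R_{n_j}(x)>1/j\}.$$
The first term tends to zero. To bound the second, cover the ball $\{|x|\le\rho_j\}$ by $O((j\rho_j)^d)$ cubes of diameter at most $1/j$. Each cube contributes at most $\mu(Q)(1-\mu(Q))^{n_j}\le1/n_j$ to the expected measure. So the second term has mean $O(2^{-j})$ and tends to zero almost surely. We conclude as in part (a).

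\paragraph{Part (b), necessity.} Suppose that (\ref{slow}) fails and that $\hat h_n$ is consistent at every $f\in\mathcal F_K$. Let $u$ be a bounded density supported in the unit ball. Starting from $g_0=u$ and $n_0=0$, we construct bounded, compactly supported densities $g_j$. All of them belong to $\mathcal F_K$.

Given $g_{j-1}$, choose $\lambda_j\ge1$ with $\limsup_r\Phi(\lambda_jr)/\Phi(r)>4^j$. By Theorem \ref{t1}, $\hat h_n\to0$ in probability under $g_{j-1}$. So there is $n_j>n_{j-1}$ with
$$\PP_{g_{j-1}}\{\hat h_{n_j}>1/(2j\lambda_j)\}\le1/4 .$$
Now choose $r_j\ge2j$ and a point $z_j$ with $|z_j|=r_j/j$. Take $r_j$ so large that the unit ball around $z_j$ is at distance at least $r_j/(2j)$ from the support of $g_{j-1}$, and such that
$$\Phi(\lambda_jr_j)\ge4^j\Phi(r_j),\qquad w_j:=\frac1{\Phi(\lambda_jr_j)}\le\frac{2^{-j-2}}{n_j}.$$
Put $g_j=(1-w_j)g_{j-1}+w_ju(\cdot-z_j)$.

Since $\sum_jw_j\le1/4$, the $g_j$ converge in $L_1$ to a bounded density $f$. It gives the ball around $z_j$ a mass between $3w_j/4$ and $w_j$. On that ball $c|x|\le r_j$ as soon as $j\ge2c$, and $w_j\Phi(r_j)\le4^{-j}$. Hence $f\in\mathcal F_K$.

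The total variation distance between $f$ and $g_{j-1}$ is at most $\sum_{i\ge j}w_i\le1/(4n_j)$. So under $f$, with probability at least $1/2$, the first $n_j$ observations lie in the support of $g_{j-1}$ and $\hat h_{n_j}\le1/(2j\lambda_j)$. On this event $R_{n_j}/\hat h_{n_j}\ge\lambda_jr_j>1$ throughout the ball around $z_j$, and therefore $I_{n_j}(\hat h_{n_j})\ge3/4$. By Theorem \ref{t1}, $\hat h_n$ is not consistent at $f$, which is a contradiction.

\paragraph{Part (c).} Assume $(F)$. Work on the part of $\Omega_0$ where $R_n\downarrow0$ $\mu$-almost everywhere. Let $n\to\infty$, $h\to0$ and $T:=n^{1/d}h\to\infty$. Since $\Phi(r)\lesssim1+\log r$ for $r\ge1$,
$$I_n(h)\lesssim\sum_{i\ge0}\mu\{R_n>2^ih\}.$$
The terms with $2^ih>1$ add up to at most $\int_{\{R_n>1\}}(1+\log_2R_n)\,d\mu$. This tends to zero by $(F)$ and dominated convergence.

There are $O(\log n)$ remaining terms. For each of them, (\ref{empty}) and Lemma \ref{l3} give $\mu\{R_n>2^ih\}\lesssim U_n(2^ih)+\epsilon_n$. Counting the cubes that meet the ball of radius $(2^iT)^{1/2}$ around the origin, we find
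$$U_n(2^ih)\lesssim\PP\{|X|^2>2^iT\}+(2^iT)^{-d/2}.$$
So the remaining terms add up to at most a constant times
$$\E\big[(1+\log_2|X|^2)\mathbf 1\{|X|^2>T\}\big]+T^{-d/2}+\epsilon_n\log n,$$
which tends to zero. Hence $I_n(h)\to0$, and the proof is complete. \qed

\end{document}
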